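\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\rule{1.5mm}{1.5mm}}
\newcommand{\proof}{\noindent\textit{Proof. }}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{center}
{\LARGE\textbf{Approximation of analytic sets in Runge domains\\[1mm] by algebraic sets}}\vspace*{6mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine which analytic subsets of a Runge domain are limits of algebraic sets of the same dimension. If multiplicities are allowed, the only obstruction is the rational cohomology class, in every smooth affine variety and for arbitrary singularities. With multiplicity one there are further obstructions: a complex submanifold of a Runge domain in $\C^n$ is a limit of algebraic sets if and only if its complex cobordism class vanishes on relatively compact subsets.\vspace*{1mm}\\
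\textbf{MSC (2020):} 32E30, 32C25, 32Q56, 14C25, 57R77
\end{abstract}

\section{Introduction}
The Oka--Weil theorem approximates holomorphic functions on a Runge domain by polynomials. Since Artin's work \cite{A68}, \cite{A69}, it has been extended to solutions of nonlinear equations (see \cite{vD}, \cite{DLS}, \cite{Lem}). The central result is Lempert's theorem \cite{Lem}: a holomorphic map from a Runge domain to an affine variety is, on compact sets, a uniform limit of Nash maps. Bilski and Parusi\'nski \cite{BP} proved it geometrically and extended it to a simultaneous Nash approximation of analytic sets with proper projection. Adamus and Bilski \cite{AB} showed that every analytic subset of a Runge domain in $\C^n$ is a limit of Nash sets on relatively compact subsets.

A Nash set consists of some of the analytic branches of an algebraic set, and the other branches may enter the domain as well. These results therefore do not say which analytic sets are limits of \emph{algebraic} sets. For hypersurfaces the answer follows from the second Cousin problem. In higher codimension Bilski obtained algebraic approximation for sets with proper projection onto a Runge domain \cite{B12}, and after raising the ambient dimension by one \cite{B13}. The purpose of this paper is to give necessary and sufficient conditions.

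Let $\Omega$ be an open subset of a smooth affine variety $M$. Call a class in $H^{2p}(\Omega,\Q)$ \emph{algebraic} if it is the restriction of a rational combination of classes of algebraic subvarieties of $M$ of codimension $p$. For $M=\C^n$ and $p\geq1$ only the zero class is algebraic.

\begin{theorem}\label{chains}
Let $\Omega$ be a Runge domain in a smooth complex affine variety $M$, and let $Z$ be a positive holomorphic chain of codimension $p\geq1$ in $\Omega$. The following are equivalent.\\
\emph{(a)} The class of $Z$ in $H^{2p}(\Omega,\Q)$ is algebraic.\\
\emph{(b)} For every open $\Omega_0\Subset\Omega$ there is an integer $q\geq1$ such that $qZ$ is, in $\Omega_0$, a limit of positive algebraic chains of codimension $p$.\\
\emph{(c)} The current $Z$ is a weak limit in $\Omega$ of positive rational multiples of positive algebraic chains.
\end{theorem}
(The notions of convergence are recalled in Section \ref{conv}.) For sets, regardless of multiplicities, this gives a complete answer.

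\begin{theorem}\label{sets}
Let $\Omega$ and $M$ be as above, and let $X\subset\Omega$ be an analytic set of pure codimension $p\geq1$. Then $X$ is a locally uniform limit of algebraic sets of pure codimension $p$ if and only if, for every open $\Omega_0\Subset\Omega$, the set $X\cap\Omega_0$ is the support of a positive chain whose class in $H^{2p}(\Omega_0,\Q)$ is algebraic. If $X$ is irreducible, this holds if and only if the class of $X$ in $H^{2p}(\Omega,\Q)$ is algebraic.
\end{theorem}

One might expect that $q=1$ can be taken when the integral class vanishes. This is false, already for submanifolds. The exact obstruction for them is the following.

\begin{theorem}\label{smooth}
Let $X$ be a closed complex submanifold of codimension $p\geq1$ in a Runge domain $\Omega\subset\C^n$. Then $X$ is a limit of algebraic sets in the sense of chains if and only if its complex cobordism class in $MU^{2p}(\Omega_0)$ vanishes for every open $\Omega_0\Subset\Omega$.
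\end{theorem}

\begin{corollary}\label{range}
If $p=1$ or $n\leq2p+2$, then $MU^{2p}(\Omega_0)$ can be replaced by $H^{2p}(\Omega_0,\Z)$ in Theorem \ref{smooth}. If $p\geq2$ and $n\geq 2p+3$, there are a Runge domain $\Omega\subset\C^n$ with $H^{2p}(\Omega,\Z)=0$ and a closed complex submanifold of codimension $p$ in $\Omega$ which is not a limit of algebraic sets in the sense of chains.
\end{corollary}
We do not determine the least $q$ for singular sets in general, and Theorem \ref{smooth} is proved only in $\C^n$.

The proofs draw on three earlier ideas. The first is the use of N\'eron--Popescu desingularization on Stein compacta, due to Lempert \cite{Lem}. The second is the removal of unwanted zeros by an Oka principle, due to Forster and Ramspott \cite{FR} and Forstneri\v c \cite{F01}. The third is Vassiliev's method \cite{Va} for comparing polynomial and continuous maps without zeros, as developed by Mostovoy \cite{Mo} and Aumonier \cite{Au}. Cobordism is known to govern the approximation of smooth submanifolds in real algebraic geometry (see \cite{AK}, \cite{Be24}), and Totaro \cite{To} used it to refine the class of a complex algebraic cycle. The recent comparison theorems \cite{Be25}, \cite{Ao} concern cohomology and cycle classes rather than the approximation of positive cycles.

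Section \ref{outline} explains the plan of the proof and Section \ref{prel} collects the tools. Theorems \ref{chains} and \ref{sets} are proved in Section \ref{main}. Multiplicity one is treated in Section \ref{one}.

\section{Outline of the proof of Theorem \ref{chains}}\label{outline}
The substantial implication is (a)$\Rightarrow$(b) for $p\geq2$. We look for a projective variety $\overline W$ of dimension $m$ and $m+p$ homogeneous polynomials $G(y,x)$ in $y$, with coefficients holomorphic in $x$, whose common zeros in $\overline W\times\Omega_0$ project onto $Z$. Since $\overline W$ is compact, replacing the coefficients by nearby regular functions creates no new branches over $\Omega_0$. This gives the algebraic approximations.

Desingularization provides an affine variety $W$ and equations which cut out the desired zero set $S$ in a neighborhood of $S$. We call such data a \emph{presentation}. The difficulty is to extend the equations without acquiring other zeros. We do this in three stages (Proposition \ref{key}). First, an extension which is merely continuous exists when a certain stable cohomotopy class of $W\times K$ vanishes, where $K$ is a compact set containing $\Omega_0$. Next, it can be made polynomial in $y$, of large degree. Finally, it can be made holomorphic in $x$, because the polynomial systems having an unwanted zero form a set of codimension at least $p\geq2$.

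It remains to make the cohomotopy class vanish. It carries more information than the class of $Z$, since it sees all the cohomology of $W$. We take for $W$ a Galois cover of an affine space and add up the Galois translates of the presentation. Rationally, this leaves only the class of $Z$. The remaining torsion is killed by taking several copies, and these two operations produce the integer $q$. If the class of $Z$ is algebraic but nonzero, we add an algebraic chain of the opposite class, keep it fixed during the approximation, and subtract it at the end.

For a submanifold we choose instead a smooth $W$ whose stable normal bundle is universal. Then a null-cobordism of the submanifold makes the cohomotopy class vanish, with no multiples. This gives Theorem \ref{smooth}.

\section{Preliminaries}\label{prel}
Throughout, $M$ is a smooth connected affine variety of dimension $n$, and $1\leq p\leq n$, $d=n-p$.

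\subsection{Runge domains and polyhedra}
A \emph{Runge domain} is a Stein open set $\Omega\subset M$, not necessarily connected, such that the regular functions on $M$ are dense in $\OO(\Omega)$. A \emph{polyhedron} is a compact set $K=\{|P_1|\leq1,\ldots,|P_s|\leq1\}\subset M$ with the $P_i$ regular. We put $K^\circ=\{|P_1|<1,\ldots,|P_s|<1\}$. This is a Runge domain, and $K$ has a basis of Stein neighborhoods. Every compact subset of a Runge domain $\Omega$ lies in $K^\circ$ for some polyhedron $K\subset\Omega$ (cf. \cite{Ho}). We freely use triangulations of compact semianalytic sets \cite{Lo}.

\subsection{Convergence of closed sets and holomorphic chains}\label{conv}
Closed subsets $X_\nu$ of $\Omega$ converge \emph{locally uniformly} to $X$ if each point of $X$ is a limit of points $x_\nu\in X_\nu$, and each compact set disjoint from $X$ is disjoint from almost all $X_\nu$.

A \emph{positive chain} is a locally finite sum of irreducible analytic sets of the same dimension with positive integer coefficients. It is \emph{algebraic} if it is a finite sum of algebraic subvarieties of $M$. Positive chains \emph{converge} if their currents of integration converge weakly. Equivalently, the supports converge locally uniformly and the intersection numbers with each small disc transversal to the limit are eventually those of the limit (cf. \cite{Ch}). Analytic sets converge \emph{in the sense of chains} if they converge with all coefficients equal to $1$. If positive chains converge to a chain with coefficients $1$, then their components meeting a given compact set eventually have coefficient $1$. A diagonal argument passes from approximation on all relatively compact subsets to approximation on $\Omega$.

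Let $C$ be a purely dimensional analytic subset of a manifold. Let $G$ be a holomorphic section of a vector bundle of rank $t$ whose zero set in $C$ has pure codimension $t$ in $C$. Intersecting the graph of $G$ over $C$ with the zero section gives a positive chain $[G=0]$ on $C$. We use two standard facts (see \cite[\S12]{Ch}, \cite{Tw}, \cite[\S7.1]{Fu}).\vspace*{2mm}\\
(Z1) The coefficient of a component is the Hilbert--Samuel multiplicity, along it, of the ideal generated by $G$ in $\OO_C$. Thus it depends only on this ideal, and it does not decrease when the ideal is made smaller. It is also the local degree of $G$ on a generic transversal slice.\vspace*{1mm}\\
(Z2) If $G_\nu\to G$ locally uniformly, then on relatively compact open sets $[G_\nu=0]$ is defined for large $\nu$ and converges to $[G=0]$.

\subsection{Presentations and their classes}\label{pres}
A \emph{presentation} $(W,S,g)$ of codimension $p$ over an open set $U\subset M$ consists of:
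\begin{itemize}
\item a reduced affine variety $W\subset\C^a$ of pure dimension $m$;
\item a closed analytic set $S\subset W\times U$ of pure dimension $d$, such that the projection $\pi:S\to U$ is proper, hence finite;
\item a holomorphic map $g$ from a neighborhood of $S$ in $W\times U$ to $\C^t$, where $t=m+p$, with $g^{-1}(0)=S$.
\end{itemize}
Its \emph{chain} is $Z(g)=\pi_*[g=0]$. We write $\overline W$ for the closure of $W$ in $\PP^a$.

Let $K\subset U$ be a polyhedron and $S_K=S\cap(W\times K)$. Denote one-point compactification by a superscript $+$ and reduced stable cohomotopy by $\pi^*$. The \emph{class} of the presentation,
$$c_K(g)\in\pi^{2t}\big((W\times K)^+\big),$$
is the class of any pointed map $(W\times K)^+\to S^{2t}=\C^t\cup\{\infty\}$ which equals $g$ near $S_K$ and takes the value $0$ only on $S_K$. Such a map exists and is unique up to homotopy, because $S^{2t}\setminus\{0\}$ is contractible.

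Chains and classes are additive for presentations with the same $W$ and disjoint sets $S$. For $w_0\in\C^b$, the presentation $(W\times\C^b,S\times\{w_0\},(g,w-w_0))$ has the same chain as $(W,S,g)$. Its class is the $2b$-fold suspension of $c_K(g)$, independently of $w_0$.

\begin{lemma}\label{ext}
If $p\geq2$, $m\geq n$ and $c_K(g)=0$, then there is a continuous map $\tilde g:W\times K\to\C^t$ which equals $g$ near $S_K$, has no zeros outside $S_K$, and is constant outside a compact set.
\end{lemma}
\proof Triangulate $P=\overline W\times K$ so that $P_\infty=(\overline W\setminus W)\times K$ and $S_K$ are subcomplexes. Let $N$ be a small regular neighborhood of $S_K$, let $\partial N$ be its frontier, and let $P_0$ be the closure of $P\setminus N$. Let $v\in\pi^{2t-1}(\partial N,\emptyset)$ be the class of $g/|g|$. Up to sign, $c_K(g)$ is the image of $\delta v$ under
$$\pi^{2t}(N,\partial N)\cong\pi^{2t}(P,P_0)\longrightarrow\pi^{2t}(P,P_\infty).$$
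By the exact sequence of the triple $(P,P_0,P_\infty)$, we have $\delta v=\delta u$ for some $u\in\pi^{2t-1}(P_0,P_\infty)$. Since $N$ retracts by deformation onto $S_K$ and $\dim_\R S_K<2t-1$, the group $\pi^{2t-1}(N,\emptyset)$ is zero. Hence $u|_{\partial N}=v$.

We have $\dim P\leq2m+2n\leq4t-4$. By the Freudenthal theorem, $u$ is represented by a map $P_0\to S^{2t-1}$ which is constant near $P_\infty$, and its restriction to $\partial N$ is homotopic to $g/|g|$. The homotopy extension property gives $\tilde g$. \qed

\subsection{Algebraic models of analytic sets}
A \emph{model} over $U$ is a triple $(T,\Delta,\varphi)$, where $T$ is a smooth affine variety of pure dimension, $\Delta\subset T$ is an irreducible subvariety of codimension $p$, and $\varphi:U\to T$ is holomorphic. We require that, at the points of a dense subset of $\varphi^{-1}(\Delta)$, the variety $\Delta$ be smooth and $\varphi$ be transversal to it. Then $\varphi^{-1}(\Delta)$ is empty or has pure codimension $p$, and its cohomology class is $\varphi^*[\Delta]$.

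\begin{lemma}\label{model}
Let $X$ be an analytic set of pure codimension $p$ in a Runge domain $\Omega$, and let $K\subset\Omega$ be a polyhedron. On some neighborhood of $K$, the chain $X$ is a finite sum of chains $\varphi^{-1}(\Delta)$ given by models.
\end{lemma}
\proof Let $U_0\Subset\Omega$ be a semialgebraic Stein neighborhood of $K$. Choose a regular point on each of the finitely many irreducible components of $X\cap U_0$. Choose generators $f_1,\ldots,f_r$ of the ideal sheaf of $X$ on $U_0$ such that $f_1,\ldots,f_p$ generate it at the chosen points. By Cartan's theorems there are $h,b_{ij}\in\OO(U_0)$, with $h\neq0$ at these points, such that
$$hf_i=\sum_{j=1}^pb_{ij}f_j\qquad(i=1,\ldots,r).$$

The ring $\OO(K)$ is noetherian \cite{Fr}. Its completions at maximal ideals are formal power series rings, so it is regular. By Popescu's theorem \cite{Po}, \cite{Sw}, a regular noetherian $\C$-algebra is a filtered direct limit of smooth $\C$-algebras of finite type. Thus there are a smooth affine variety $T$, a holomorphic map $\varphi$ from a neighborhood of $K$ to $T$, and regular functions $\tilde f_i,\tilde h,\tilde b_{ij}$ on $T$ which satisfy the same equations and pull back to $f_i,h,b_{ij}$. Multiplying its components by affine spaces, we may assume that $T$ has pure dimension.

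Let $\Delta_0=\{\tilde f_1=\cdots=\tilde f_r=0\}$, so that $\varphi^{-1}(\Delta_0)=X$. The regular points $x$ of $X$ with $h(x)\neq0$ are dense in $X$. At such a point $df_1,\ldots,df_p$ are independent, and near $\varphi(x)$ the set $\Delta_0$ is defined by $\tilde f_1,\ldots,\tilde f_p$. Hence $\Delta_0$ is smooth of codimension $p$ at $\varphi(x)$ and $\varphi$ is transversal to it. Let $\Delta$ be an irreducible component of $\Delta_0$ of codimension $p$. Every component of $\varphi^{-1}(\Delta)$ has codimension at most $p$, so it is a component of $X$. Each component of $X$ arises from exactly one $\Delta$. \qed

\subsection{An Oka principle}
We use the following theorem of Forstneri\v c \cite[Theorem 6.2.2]{F17}, which extends one of Gromov \cite{Gr}. Let $\mathcal Y\to U$ be a holomorphic submersion onto a Stein manifold. Let $U=U_0\supset U_1\supset\cdots\supset U_s=\emptyset$ be closed analytic sets with smooth differences $U_i\setminus U_{i+1}$, called strata. Suppose that, locally over each stratum, $\mathcal Y$ has a finite dominating family of fiber sprays. Then every continuous section of $\mathcal Y$ is homotopic to a holomorphic one.

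Our sprays are holomorphic maps $\sigma(y,\lambda)$, $\lambda\in\C$, which preserve the fibers and satisfy $\sigma(y,0)=y$. A family of them dominates if the vectors $\partial_\lambda\sigma(y,0)$ span the tangent space of the fiber at every $y$. The next lemma is a stratified form of a result in \cite{FP}.

\begin{lemma}\label{oka}
Let $U$ be a Stein manifold, $E$ a complex vector space of finite dimension $e$, and $\overline E=\PP(E\oplus\C)$. Let $\Sigma$ be the intersection of $U\times E$ with a closed analytic subset of $U\times\overline E$. Assume that $\dim\Sigma_x\leq e-2$ for all $x\in U$. If some continuous map $U\to E$ has graph disjoint from $\Sigma$, then so does some holomorphic map.
\end{lemma}
\proof Given $U_i$, let $\Sigma_i$ be the closure of $\Sigma\cap(U_i\times E)$ in $U_i\times\overline E$. It is analytic. Let $U_{i+1}$ consist of the singular points of $U_i$ and the points over which the fiber of $\Sigma_i$ has dimension at least $e-1$. This set is analytic by Remmert's theorem, and it is nowhere dense in $U_i$ by the bound on $\dim\Sigma_x$. We obtain a finite stratification.

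Fix $x_0\in U_i\setminus U_{i+1}$. There are a neighborhood $B$ of $x_0$ in this stratum and a nonempty open subset $O$ of the hyperplane at infinity with $\Sigma_i\cap(B\times O)=\emptyset$. Fix a Stein neighborhood $B'\Subset B$ of $x_0$. For $[v]\in O$, projection from $[v]$ maps $\Sigma_i|_B$ onto a closed analytic subset of $B\times\overline{E/\C v}$. Over $B'$, its affine part is the common zero set of functions $\psi(x,h)$ which are holomorphic in $x$ and polynomial in $h$ modulo $v$. Each of them gives a spray
$$(x,h,\lambda)\mapsto(x,\,h+\lambda\psi(x,h)v)$$
on $(B'\times E)\setminus\Sigma$. If $(x,h)\notin\Sigma$, the line joining $h$ to a generic $[v]\in O$ misses the fiber of $\Sigma_i$. So all these sprays together dominate.

The locus where finitely many of them fail to dominate is cut out by a closed analytic subset of $B'\times\overline E$. As $\overline E$ is compact, finitely many suffice over a smaller neighborhood of $x_0$. Now the quoted theorem applies. \qed

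\subsection{Spaces of sections without zeros}
We need a variant of the theorems in \cite{Va}, \cite{Mo}, \cite{Au} in which some zeros are prescribed. The proof uses their truncated simplicial resolution.

\begin{lemma}\label{vass}
Let $Y$ be a compact semialgebraic set of dimension at most $2m$, let $Y^\circ\subset Y$ be semialgebraic, and let $V$ be a semialgebraic real vector bundle of rank at least $2m+4$ on $Y$. Let $E\subset E'$ be real vector spaces of finite dimension, and let $h\mapsto\theta_h$ be an affine map from $E'$ to the continuous semialgebraic sections of $V$. Let $\kappa\geq1$ and $\ell=\kappa(m+2)+2$. Assume that\\
\emph{(i)} $\{(h,y)\in E'\times Y^\circ:\theta_h(y)=0\}$ is closed in $E'\times Y$;\\
\emph{(ii)} at any $\ell$ or fewer distinct points of $Y^\circ$, the sections $\theta_h$ with $h\in E$ take arbitrarily prescribed values.\\
Let $O'$ be the set of $h\in E'$ such that $\theta_h$ has no zero in $Y^\circ$, and let $O=O'\cap E$. Then $O$ and $O'$ are nonempty and simply connected, and $\pi_i(O',O)=0$ for $i\leq\kappa$.
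\end{lemma}
\proof Below, ``zero'' means zero in $Y^\circ$. Inserting intermediate spaces, we may assume $E'=E\oplus\R v$. Let $e=\dim E'$. By (ii), for $j\leq\ell$ the set of $h$ with at least $j$ zeros has codimension at least $4j$, both in $E'$ and in $E$. Taking $j=1$ and using (i), we see that $O$ and $O'$ are open, nonempty and simply connected. By the Hurewicz theorem it suffices to show that $H_i(O',O)=0$ for $i\leq\kappa$.

Put $E_\pm=E\pm[0,\infty)v$, $O_\pm=O'\cap E_\pm$ and $D_\pm=E_\pm\setminus O_\pm$. Then $H_i(O',O)$ is the sum of the two groups $H_i(O_\pm,O)$, and we treat the sign $+$. Lefschetz duality and $H^*_c(E_+)=0$ give
$$H_i(O_+,O)\cong H_c^{e-i}(O_+)\cong H_c^{e-i-1}(D_+).$$
So we must prove that $H_c^j(D_+)=0$ for $j\geq e-\kappa-1$.

Embed $Y$ in a Euclidean space by polynomials, so that any $2\kappa$ distinct points are affinely independent. For $j\leq\kappa$, let $R_j$ be the set of pairs $(h,\mu)$ where $h\in E_+$ and $\mu$ is a convex combination of at most $j$ zeros of $\theta_h$. By (i), the $R_j$ are closed semialgebraic sets, and the projection $\rho:R_\kappa\to D_+$ is proper.

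On $R_j\setminus R_{j-1}$ the point $\mu$ determines its $j$ vertices, which depend continuously on it. By (ii) there is $w(\mu)\in E$ such that adding $v+w(\mu)$ to $h$ does not change the values of $\theta_h$ at these vertices. The solution of least norm is continuous in $\mu$. Translation along $v+w(\mu)$ identifies $R_j\setminus R_{j-1}$ with the product of $[0,\infty)$ and its part over $E$. Hence $H^*_c(R_j\setminus R_{j-1})=0$ for each $j$, and so $H_c^*(R_\kappa)=0$.

Let $F\subset D_+$ be the closure of the set of $h$ with more than $\kappa$ zeros. Then $\dim F\leq e-4\kappa-4$. A fiber of $\rho$ has dimension at most $\kappa-1$ if $\theta_h$ has finitely many zeros, and at most $\kappa(2m+1)$ in all cases. Therefore
$$\dim\rho^{-1}(F)\leq\max\{e-3\kappa-5,\ e-4\ell+\kappa(2m+1)\}=e-3\kappa-5.$$
Over $D_+\setminus F$ the fibers of $\rho$ are simplices. By the Vietoris--Begle theorem and these bounds, for $j\geq e-\kappa-1$ we have
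$$H^j_c(D_+)\cong H_c^j(D_+\setminus F)\cong H^j_c(R_\kappa\setminus\rho^{-1}(F))\cong H^j_c(R_\kappa)=0.\quad\qed$$

\begin{lemma}\label{select}
Let $K$ be a compact metric space of dimension at most $\kappa$, and let $E\subset E'$ be real vector spaces of finite dimension. Let $O'\subset K\times E'$ be open and $O=O'\cap(K\times E)$. Assume that all fibers $O_x$, $O'_x$ are nonempty and connected, and that $\pi_i(O'_x,O_x)=0$ for $i\leq\kappa$. If $O'\to K$ has a continuous section $\sigma$, then $O\to K$ has a continuous section.
\end{lemma}
\proof Let $B$ be the Banach space of paths $\gamma:[0,1]\to E'$ with $\gamma(0)=0$ and $\gamma(1)\in E$. Let $P\subset K\times B$ be the open set of $(x,\gamma)$ such that $\gamma(s)+(1-s)\sigma(x)\in O'_x$ for all $s$. The fiber $P_x$ is the homotopy fiber of $O_x\to O'_x$, so it is $(\kappa-1)$-connected.

Michael's theorem \cite[Theorem 1.2]{Mi} gives a continuous selection for any lower semicontinuous family of closed, $(\kappa-1)$-connected, equi-locally $(\kappa-1)$-connected subsets of a complete metric space, parametrized by $K$. The space $P$ is completely metrizable and is locally a product of an open subset of $K$ and a ball. So the theorem applies to the sets $\{x\}\times P_x$. If $x\mapsto(x,\gamma_x)$ is a selection, then $x\mapsto\gamma_x(1)$ is the required section. \qed

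\section{Proof of Theorems \ref{chains} and \ref{sets}}\label{main}
\subsection{Reduction to the implication (a)$\Rightarrow$(b) for $p\geq2$}\label{red}
The implication (b)$\Rightarrow$(c) follows by a diagonal argument. Assume (c). The real span of the algebraic classes in $H^{2p}(\Omega,\R)$ has finite dimension, so it is closed under pointwise convergence on $H_{2p}(\Omega,\R)$. It therefore contains the class of $Z$. This class is rational, so (a) holds.

Assume (a) with $p=1$, and choose a polyhedron $K\subset\Omega$ with $\Omega_0\Subset K^\circ$. The group $H^2(K^\circ,\Z)$ is finitely generated. So for some $q\geq1$ the class of $qZ$ on $K^\circ$ is the first Chern class of an algebraic line bundle $L$. As $K^\circ$ is Stein, $qZ$ is the divisor of a holomorphic section of $L$ on $K^\circ$. Write this section as a holomorphic combination of finitely many regular sections, and approximate the coefficients by regular functions. This gives (b).

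\subsection{Proof of Theorem \ref{chains}}\label{pfmain}
The main tool is the following proposition, whose proof is given in Section \ref{pfkey}.

\begin{proposition}\label{key}
Let $(W,S,g)$ be a presentation of codimension $p\geq2$ over a neighborhood $U$ of a polyhedron $K$, with $\dim W\geq n$ and $c_K(g)=0$. Let $S$ be the disjoint union of closed analytic sets $S'$ and $S''$, the latter possibly empty. Assume that $S''$, with the ideal generated by $g$, is the part over $U$ of a closed subscheme $\mathcal A\subset W\times M$ which is finite over $M$. Let $g'$ be the restriction of $g$ to a neighborhood of $S'$. Then, in every open $\Omega_0\Subset K^\circ$, the chain $Z(g')$ is a limit of positive algebraic chains.
\end{proposition}

Assume (a) with $p\geq2$, and choose a polyhedron $K\subset\Omega$ with $\Omega_0\Subset K^\circ$.

Every subvariety $C\subset M$ of codimension $p$ is a component of a complete intersection defined by $p$ regular functions, and the chain of such an intersection has class zero. So $-[C]$ is the class of a positive algebraic chain. After replacing $Z$ by a multiple, we therefore find a positive algebraic chain $A$, possibly zero, with
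$$[Z]+[A]=0\quad\mbox{in }H^{2p}(\Omega,\Q).$$
Apply Lemma \ref{model} to the finitely many components of $Z$ which meet $K$. Regard each component $C$ of $A$ as given by the model $(M,C,\mathrm{id})$. On a neighborhood $U$ of $K$ we obtain
$$Z=\sum_{j\in J'}n_j\,\varphi_j^{-1}(\Delta_j),\qquad A=\sum_{j\in J''}n_j\,\varphi_j^{-1}(\Delta_j),$$
with models $(T_j,\Delta_j,\varphi_j)$ and positive integers $n_j$. For $j\in J''$ the map $\varphi_j$ is regular on $M$.

We may replace $T_j$ by the total space of an algebraic vector bundle on it, $\Delta_j$ by its preimage, and $\varphi_j$ by its composition with the zero section. In this way we arrange that all $T_j$ have the same dimension $t_0>p$ and algebraically trivial cotangent bundles. Lifting a frame of the conormal bundle of the diagonal, we get regular maps $F_j:T_j\times T_j\to\C^{t_0}$ whose components generate the ideal of the diagonal in a neighborhood of it.

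Put $m_0=t_0-p$ and choose finite surjective maps $\Delta_j\to\C^{m_0}$. Embed the function fields of all the $\Delta_j$ in one finite Galois extension of the function field of $\C^{m_0}$, with group $\Gamma$. Let $W_0$ be the normalization of $\C^{m_0}$ in this extension. Then $W_0/\Gamma=\C^{m_0}$, and there are finite surjective maps $\iota_j:W_0\to\Delta_j$. Let $e_j$ be their degrees and $e=\prod e_j$. For $\gamma\in\Gamma$ define
$$S_{j,\gamma}=\{(y,x)\in W_0\times U:\iota_j(\gamma y)=\varphi_j(x)\},\qquad g_{j,\gamma}(y,x)=F_j(\iota_j(\gamma y),\varphi_j(x)),$$
where $g_{j,\gamma}$ is restricted to a small neighborhood of $S_{j,\gamma}$. The set $S_{j,\gamma}$ is finite over $\varphi_j^{-1}(\Delta_j)$ and is defined locally by $t_0$ equations. So it has pure dimension $d$, and we have a presentation. Its chain is
\begin{equation}\label{chainj}
Z(g_{j,\gamma})=e_j\,\varphi_j^{-1}(\Delta_j).
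\end{equation}
Indeed, let $D$ be a small $p$-dimensional disc transversal to $\varphi_j^{-1}(\Delta_j)$ at a generic point $x$. The map $(z,x')\mapsto F_j(z,\varphi_j(x'))$ on $\Delta_j\times D$ is biholomorphic near $(\varphi_j(x),x)$. So the local degrees of $g_{j,\gamma}$ on $W_0\times D$ add up to $e_j$.

Put $n'_j=n_je/e_j$. We claim that the class
$$c=\sum_{j\in J'\cup J''}\ \sum_{\gamma\in\Gamma}n_j'\,c_K(g_{j,\gamma})\in\pi^{2t_0}\big((W_0\times K)^+\big)$$
has finite order. By Serre's finiteness theorem it suffices to show that its image $u$ in $H_c^{2t_0}(W_0\times K,\Q)$ is zero. The class $u$ is $\Gamma$-invariant, and
$$H^*_c(W_0,\Q)^\Gamma=H^*_c(\C^{m_0},\Q)$$
is spanned by one class of degree $2m_0$, which pairs nontrivially with the fundamental class $[W_0]$. By the K\"unneth formula, $u$ is therefore determined by the slant product $u/[W_0]\in H^{2p}(K,\Q)$.

The image of $c_K(g_{j,\gamma})$ in cohomology is the pull-back, by $(\iota_j\circ\gamma)\times\varphi_j$, of the Thom class of the diagonal of $T_j$. Slant product with that Thom class is Poincar\'e duality on $T_j$, and $\iota_j\circ\gamma$ sends $[W_0]$ to $e_j[\Delta_j]$. Hence
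$$u/[W_0]=|\Gamma|\sum_jn'_je_j\,\varphi_j^*[\Delta_j]=|\Gamma|\,e\,([Z]+[A])|_K=0.$$
This proves the claim. Choose $q_0\geq1$ with $q_0c=0$.

Let $W=W_0\times\C^n$. For each $(j,\gamma)$ take $q_0n_j'$ points $w_0\in\C^n$, all points chosen being distinct. The presentations $(W,S_{j,\gamma}\times\{w_0\},(g_{j,\gamma},w-w_0))$ have disjoint zero sets. Their union $(W,S,g)$ has as its class the suspension of $q_0c$, which is zero. Let $S'$ and $S''$ be the parts with $j\in J'$ and $j\in J''$. For $j\in J''$, the equations $\iota_j(\gamma y)=\varphi_j(x)$, $w=w_0$ define a closed subscheme of $W\times M$ which is finite over $M$. So Proposition \ref{key} applies. By (\ref{chainj}) we have $Z(g')=q_0|\Gamma|e\,Z$, and (b) follows. \qed

\subsection{Proof of Proposition \ref{key}}\label{pfkey}
Let $m=\dim W$ and $t=m+p$. Let $y_0=0$ be the hyperplane at infinity of $\PP^a$. On $W$ we identify sections of $\OO(k)$ with functions by putting $y_0=1$.\vspace*{2mm}

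\noindent\textit{Step 1. A family of polynomial systems.} Since $S$ is proper over $U$, it is closed in $\PP^a\times U$. Let $\mathcal J$ be the ideal sheaf on $\overline W\times U$ which is generated by $g$ along $S$ and is the unit ideal elsewhere. Let $\mathcal K$ be the preimage of $\mathcal J^2$ in $\OO_{\PP^a\times U}$. Choose a Stein neighborhood $U_1\Subset U$ of $K$.

By the theorems of Grauert and Remmert \cite{GR}, for large $k_0$ the sheaf $\mathcal K(k_0)$ is generated on $\PP^a\times U_1$ by finitely many sections $f_1,\ldots,f_r$, and $H^1(\PP^a\times U_1,\mathcal K(k_0))=0$. Hence there is a section $G_1$ of $\OO(k_0)^t$ on $\PP^a\times U_1$ with $G_1\equiv g$ modulo $\mathcal J^2$. The $f_i$ and the components of $G_1$ are forms in $y$ with coefficients in $\OO(U_1)$. The common zero set of the $f_i$ is the part of $S$ over $U_1$.

Put $\kappa=2n$, $\ell=\kappa(m+2)+2$ and $k=k_0+\ell$. Let $E$ be the space of $r$-tuples $h=(h_1,\ldots,h_r)$, where each $h_i$ is a $t$-tuple of forms of degree $\ell$. Let $\mathcal B$ be the Banach space of $r$-tuples of continuous sections of $\OO(\ell)^t$ over $\overline W$. We may take forms modulo those vanishing on $\overline W$, so that $E\subset\mathcal B$. For $x\in K$ and $h\in\mathcal B$ put
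$$\theta_{x,h}=y_0^\ell\,G_1(\cdot,x)+\sum_{i=1}^rf_i(\cdot,x)\,h_i.$$
This is a section of $\OO(k)^t$ over $\overline W$. Near $S_K$ we have
\begin{equation}\label{est}
|\theta_{x,h}(y)-g(y,x)|\leq C(1+\|h\|)\,|g(y,x)|^2.
\end{equation}
So, for bounded $h$, there is a fixed neighborhood of $S_K$ in which the zeros of $\theta$ are exactly the points of $S_K$. Consequently the set
$$I=\{(y,x,h):\theta_{x,h}(y)=0,\ (y,x)\notin S\}$$
is closed in $\overline W\times K\times\mathcal B$. Let $\mathcal U\subset K\times\mathcal B$ be the complement of its projection. This is an open set.

Let $S_x\subset W$ be the finite fiber of $S$ over $x$. At each point of $\overline W\setminus S_x$ some $f_i(\cdot,x)$ is nonzero, and forms of degree $\ell$ interpolate at $\ell$ points. Therefore\vspace*{2mm}\\
($*$) at any $\ell$ or fewer distinct points of $\overline W\setminus S_x$, the sections $\theta_{x,h}$ with $h\in E$ take arbitrarily prescribed values.\vspace*{2mm}

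\noindent\textit{Step 2. A continuous solution.} Let $\tilde g$ be given by Lemma \ref{ext}. It equals a constant $v_0\neq0$ outside $W_c\times K$, for some compact $W_c\subset W$. Since $t>m$, there is a $t$-tuple $\sigma$ of forms of degree $k$ with no common zero on $\overline W$. Since $2m<2t-1$, there is a homotopy $\sigma_s:W\to\C^t\setminus\{0\}$ from $\sigma_0=v_0$ to $\sigma_1=\sigma|_W$. Choose a continuous function $\chi:W\to[0,1]$ equal to $0$ near $W_c$ and to $1$ outside a compact set. For $y\notin W_c$ replace $\tilde g(y,x)$ by $\sigma_{\chi(y)}(y)$.

The result extends to a continuous section $\hat g$ of $\OO(k)^t$ on $\overline W\times K$, which equals $g$ near $S_K$ and has no other zeros. Locally, $\hat g-y_0^\ell G_1$ is a combination of the $f_i$ with continuous coefficients. Near $S_K$ this holds because it lies in $\mathcal J^2$, and elsewhere because some $f_i$ is nonzero. A partition of unity gives a continuous map $h^0:K\to\mathcal B$ with $\theta_{x,h^0(x)}=\hat g(\cdot,x)$. Its graph lies in $\mathcal U$.\vspace*{2mm}

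\noindent\textit{Step 3. A solution polynomial in $y$.} By the Stone--Weierstrass theorem, the semialgebraic elements are dense in $\mathcal B$. As $\mathcal U$ is open, a partition of unity on $K$ lets us assume that $h^0$ takes values in a finite-dimensional space $E'\supset E$ of semialgebraic elements.

For each $x\in K$ apply Lemma \ref{vass} with $Y=\overline W$, $Y^\circ=\overline W\setminus S_x$ and $V=\OO(k)^t$. The real rank of $V$ is $2m+2p\geq2m+4$. Condition (i) holds because $I$ is closed, and (ii) is ($*$). Thus the open set $\mathcal U\cap(K\times E')$ satisfies the hypotheses of Lemma \ref{select}. We obtain a continuous map $K\to E$ whose graph lies in $\mathcal U$.\vspace*{2mm}

\noindent\textit{Step 4. A solution holomorphic in $x$.} Let $\Sigma=(K^\circ\times E)\setminus\mathcal U$. Consider the analytic subset of $\overline W\times K^\circ\times\overline E$ defined by
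$$\lambda\,y_0^\ell G_1+\sum_if_ih_i=0,\qquad[h:\lambda]\in\overline E.$$
Keep those irreducible components which lie neither in $\{\lambda=0\}$ nor in $S\times\overline E$. The part of their union where $\lambda\neq0$ is the part of $I$ over $K^\circ\times E$, since $I$ is closed. By Remmert's theorem, $\Sigma$ is the affine part of a closed analytic subset of $K^\circ\times\overline E$. By ($*$) for one point,
$$\dim\Sigma_x\leq\dim E+m-t\leq\dim E-2.$$
Lemma \ref{oka} and Step 3 give a holomorphic map $h:K^\circ\to E$ whose graph misses $\Sigma$. Put $G(y,x)=\theta_{x,h(x)}(y)$. This is a $t$-tuple of forms of degree $k$ with coefficients in $\OO(K^\circ)$. On $\overline W\times K^\circ$ it has no zeros outside $S$, and $G\equiv g$ modulo $\mathcal J^2$. By Nakayama's lemma $G$ generates $\mathcal J$. Hence $[G=0]=[g=0]$ over $K^\circ$, by (Z1).\vspace*{2mm}

\noindent\textit{Step 5. Passage to regular coefficients.} Let $\Pi$ be the space of forms of degree $k$. Restriction gives a map $\C[M]\otimes\Pi\to\C[\mathcal A]$ of finite $\C[M]$-modules. Let $b_1,\ldots,b_s$ generate its kernel. The components of $G$ vanish on the complex space $\mathcal A$ over $K^\circ$. Analytification is exact and commutes with finite direct images. So by Cartan's Theorem B each component of $G$ is a combination of the $b_i$ with coefficients in $\OO(K^\circ)$. Approximate these coefficients by regular functions. We get tuples $G_\nu$, regular in $x\in M$, which vanish on $\mathcal A$ and converge to $G$ locally uniformly on $\PP^a\times K^\circ$.

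The set $\overline W\times\Omega_0$ is relatively compact in $\overline W\times K^\circ$. By (Z2), on this set $[G_\nu=0]$ is defined for large $\nu$ and converges to $[g=0]$. Let $C_\nu$ be the sum of those irreducible components of the algebraic set $\{G_\nu=0\}\subset\overline W\times M$ which meet $\overline W\times\Omega_0$, taken with their multiplicities. Let $C$ be the sum of the components of $\mathcal A$ which meet $\overline W\times\Omega_0$, taken with their multiplicities in $[g=0]$. By (Z1) we have $C_\nu\geq C$. Thus $\pi_*(C_\nu-C)$ are positive algebraic chains, and in $\Omega_0$ they converge to $Z(g)-\pi_*C=Z(g')$. \qed

\subsection{Proof of Theorem \ref{sets}}
Sufficiency follows from Theorem \ref{chains}, applied to the domains $K^\circ$ for polyhedra $K$ exhausting $\Omega$.

Conversely, let algebraic sets $X_\nu$ of pure codimension $p$ converge to $X$ locally uniformly. Choose a polyhedron $K\subset\Omega$ with $\Omega_0\Subset K^\circ$, and put $\partial K=K\setminus K^\circ$. Let $X^1,\ldots,X^s$ be the irreducible components of $X\cap K^\circ$. At a regular point of $X$ on each $X^i$ choose a small closed transversal disc $D_i\subset K^\circ$. Triangulate $K$ compatibly with $\partial K$ and $X\cap K$. Let $N$ be a regular neighborhood of $X\cap K$ in $K$ which misses all the boundaries $\partial D_i$. For large $\nu$ we have $X_\nu\cap K\subset N$, so $X_\nu$ defines a class in
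$$H_{2d}(N,N\cap\partial K)\cong H_{2d}(X\cap K,X\cap\partial K)=\bigoplus_i\Z[X^i].$$
Thus $X_\nu$ has the same class in $K^\circ$ as some $\sum m_iX^i$, where $m_i$ is the intersection number of $X_\nu$ with $D_i$. Near the center of $D_i$, for large $\nu$, the set $X_\nu$ is a nonempty branched covering of a piece of $X$, with $D_i$ as one fiber of the projection. So $m_i>0$, as required.

Finally let $X$ be irreducible and satisfy the condition. Its regular locus is connected, so $X\cap\Omega_0$ lies in a single irreducible component of $X\cap\Omega_1$ when $\Omega_1\Subset\Omega$ is large enough. Hence the class of $X$ is algebraic on every $\Omega_0$. The algebraic classes of $M$ which restrict to it on $\Omega_0$ form a nonempty affine space of finite dimension, which decreases as $\Omega_0$ grows. These spaces have a common element. It restricts to the class of $X$ on $\Omega$, since a rational class is determined by its values on compact cycles. \qed

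\section{Approximation with multiplicity one}\label{one}
A closed complex submanifold $X$ of codimension $p$ in an open set $U\subset\C^n$ has a class in $MU^{2p}(U)$, and so does any proper holomorphic map to $U$ from a complex manifold of dimension $d$. By \cite{Qu}, the class of $X$ vanishes if and only if $X$ has a \emph{null-cobordism} over $U$. This means a smooth manifold $Y$ with boundary $X$, a proper smooth map $f:Y\to U$ extending the inclusion, and a complex structure on the stable normal bundle of $Y$ extending that of $X$.

\subsection{Proof of Theorem \ref{smooth}}
Suppose that algebraic sets $X_\nu$ converge to $X$ in the sense of chains. Near each point of $X$, for large $\nu$, the set $X_\nu$ is a one-sheeted analytic covering of $X$. It is therefore the graph of a holomorphic map tending to zero. So, near $\overline{\Omega}_0$, it is a submanifold $C^1$-close to $X$, and it has the same class as $X$ in $MU^{2p}(\Omega_0)$. Take a resolution of $X_\nu$ which is an isomorphism over the regular locus. It shows that this class is the restriction of a class in $MU^{2p}(\C^n)$. That group is zero for $p\geq1$.

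Conversely, assume that the class of $X$ vanishes on relatively compact sets. If $p=1$, then the integral cohomology class vanishes on each $K^\circ$. So $X$ is the divisor of a holomorphic function there, and we approximate this function by polynomials.

Let $p\geq2$. Fix a polyhedron $K\subset\Omega$, a Stein neighborhood $U\Subset\Omega$ of $K$, and a null-cobordism $f:Y\to U$ of $X\cap U$. Write $X$ for $X\cap U$. By Proposition \ref{key} with $S''=\emptyset$, it suffices to find a presentation over $U$ with $\dim W\geq n$, $Z(g)=X$ and $c_K(g)=0$.

For $b>2n$, the homogeneous affine variety $B=GL_{2b}/(GL_b\times GL_b)$ is homotopy equivalent to a Grassmannian. Its tautological bundle $\xi$ of rank $b$ is universal over complexes of dimension at most $2n$. As $B$ is affine, there is an algebraic vector bundle $\eta$ on $B$ with $TB\oplus\eta\oplus\xi$ trivial. Let $W$ be the total space of $\eta$. Then $m=\dim W\geq n$ and $TW\oplus\xi$ is trivial.

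Represent the stable normal bundle of $Y$ by a complex bundle $\nu_Y$ of rank $b$. Choose a smooth map $\psi:Y\to B\subset W$ and an isomorphism $\psi^*\xi\cong\nu_Y$. This gives a complex trivialization of $\psi^*TW\oplus\nu_Y$. By the Oka--Grauert principle (see \cite{F17}) we may assume, after a homotopy, that $\varphi=\psi|_X$ is holomorphic. Put
$$S=\{(\varphi(x),x):x\in X\}\subset W\times U.$$
The normal bundle of $S$ has rank $t=m+p$. It is an extension of the normal bundle of $X$ by $\varphi^*TW$, so it inherits a stable complex trivialization. Since $t>n$, this comes from a trivialization of the normal bundle itself, which we may take holomorphic by the Oka--Grauert principle. By Cartan's Theorem B there is a holomorphic map $g:W\times U\to\C^t$ which vanishes on $S$ and whose differential induces this trivialization. Restricting $g$ to a neighborhood of $S$, we get a presentation with $Z(g)=X$.

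Choose a smooth function $\tau:Y\to[0,1/2]$ which vanishes exactly on $\partial Y$, with $d\tau\neq0$ there. Since $\dim Y=2d+1$ and $m\geq n$, a small perturbation fixed on the boundary makes
$$(\psi,f,\tau):Y\longrightarrow W\times U\times[0,1]$$
a neat embedding, proper over $U$, with boundary $S\times\{0\}$. Its normal bundle is stably $\psi^*TW\oplus\nu_Y$, so the stable framing of $S$ extends over $Y$. The real rank $2t$ exceeds $\dim Y+1$, so the framing given by $dg$ itself extends over $Y$. The Pontryagin--Thom collapse onto a tubular neighborhood which is proper over $U$, restricted over $K$, is a null-homotopy of a map representing $c_K(g)$. Hence $c_K(g)=0$. \qed

\subsection{Proof of Corollary \ref{range}}
The case $p=1$ is contained in the preceding proof. For a polyhedron $K\subset\C^n$, the Runge domain $K^\circ$ has finite homotopy type, and $H^j(K^\circ,\Z)=0$ for $j\geq n$ by \cite{AN}. If $n\leq2p+2$, the Atiyah--Hirzebruch spectral sequence then shows that $MU^{2p}(K^\circ)\to H^{2p}(K^\circ,\Z)$ is injective. This proves the first assertion.

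For the second it suffices to treat $n=2p+3$, since we can multiply by $\C^{n-2p-3}$. Write points of $\C^n$ as $(u,v)\in\C^3\times\C^{2p}$. Identify $\R^{2p}$ with $\mathbf H\oplus\C^{p-2}$, where $\mathbf H$ denotes the quaternions. For a unit imaginary quaternion $u\in S^2\subset\R^3$, let $J(u)$ be the complex structure on $\R^{2p}$ given by left multiplication by $u$ on $\mathbf H$ and by $i$ on $\C^{p-2}$. The complex bundle $(\R^{2p},J)$ on $S^2$ is the sum of $TS^2$ and a trivial bundle, up to orientation. So its first Chern number is $\pm2$.

Extend $J$ holomorphically to a neighborhood of $S^2$ in $\C^3$, as $J(u/\sqrt{u\cdot u})$ acting on $\C^{2p}$. Near $S^2\times\{0\}$ the equation $J(u)v=iv$ defines a complex submanifold $X$ of codimension $p$. It meets the unit sphere $S^{2p+2}\subset\R^n$ transversally, and exactly in $S^2\times\{0\}$. Its normal bundle has first Chern number $\pm2$ on this $2$-sphere.

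For small $\varepsilon>0$ the set
$$\Omega=\{z\in\C^n:|z_1^2+\cdots+z_n^2-1|^2+|\mathrm{Im}\,z|^2<\varepsilon\}$$
is a tubular neighborhood of $S^{2p+2}$ in which $X$ is closed. It is a sublevel set of a plurisubharmonic exhaustion of $\C^n$, hence a Runge domain, and $H^{2p}(\Omega,\Z)=0$.

Suppose that $X$ had a null-cobordism over a neighborhood of $S^{2p+2}$. Making it transversal to the sphere, we would get a compact oriented $3$-manifold bounded by $S^2$, over which the normal bundle of $X$ extends stably. Its Chern number on $S^2$ would then be zero, a contradiction. By Theorem \ref{smooth}, $X$ is not a limit of algebraic sets in the sense of chains. \qed\vspace*{2mm}

By Theorem \ref{sets}, this $X$ is nevertheless a locally uniform limit of algebraic sets of the same dimension. So the two kinds of approximation differ.

\begin{remark}\emph{Proposition \ref{key} also gives $q=1$ for singular chains when there is no room for an obstruction. Suppose that $\Omega\subset M$ has the homotopy type of a CW complex of dimension less than $2p$, as is always the case when $d<p$. For $p=1$ every divisor is then principal, so let $p\geq2$. Given a polyhedron $K\subset\Omega$, choose a larger one $K'\subset\Omega$ such that the inclusion $K\to K'$ factors up to homotopy through a finite complex $L$ of dimension less than $2p$. Take models near $K'$. Present each of them as in Section \ref{pfmain}, but with $W=\Delta_j\times\C^n$ and $\iota_j=\mathrm{id}$. The class of this presentation over $K$ is pulled back from $\pi^{2t}((W\times L)^+)$, which is zero because $\dim(W\times L)<2t$. So each chain $\varphi_j^{-1}(\Delta_j)$, and hence $Z$, is a limit of positive algebraic chains on relatively compact subsets of $K^\circ$.}
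\end{remark}

\end{document}
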